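# Stable semidiscrete vortex solitons of arbitrarily high charge in three waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an array of weakly coupled planar waveguides with the cubic-quintic nonlinearity supports spectrally stable vortex solitons of every topological charge $S\ge2$. Only three waveguides are appreciably excited, however large $S$ is. Earlier results for this system were numerical, reached $S=2$, and needed at least six waveguides for that charge. The new modes consist of two long stripes with opposite power flows, joined by two short segments in the waveguide between them. In the weak-coupling limit their stability window is found exactly. It is $6\sqrt{15}-23<\mu<1$, where $\mu$ is an explicit function of the propagation and coupling constants, and it does not depend on $S$. We also show that, contrary to an earlier conclusion, semidiscrete vortex solitons exist without the quintic term.

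## I. INTRODUCTION

Bright vortex solitons tend to break up under azimuthal perturbations, and it is usually harder to stabilize them when their charge $S$ is high. One remedy is the competition of focusing cubic and defocusing quintic (CQ) terms. In the uniform CQ medium, stable vortices were found numerically for $S=1$ [1] and then for $S\le5$, with indications that all charges are possible [2]. Another remedy is discreteness [3]. In fully discrete lattices, weakly coupled vortices can be analyzed by the Lyapunov–Schmidt reduction [4].

Semidiscrete systems have one continuous and one discrete coordinate (see the review [5]). Vortices in this geometry were first found as quantum droplets in arrays of traps [6]. They were numerically stable up to $S=5$, but those with $S\ge2$ appeared only in the quasi-continuum regime. Xu *et al.* [7] found vortex solitons with $S=1$ and $2$ in arrays of CQ waveguides and tested their stability by simulations. Their double vortices occupy at least six waveguides, or seven if centered on a site. They also concluded that vortex solitons do not exist without the quintic term. Related modes with $S=1$ and $2$ were later computed in quasi-phase-matched crystals [8]. We know of no existence or stability proof for any of these states.

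Here we construct solutions of the model of Ref. [7] for every $S\ge2$ and determine their stability analytically. The phase accumulates along the continuous coordinate, so a higher charge needs a longer soliton but no additional waveguides. The construction uses a Lyapunov–Schmidt reduction, as in Ref. [4]. The phase difference between adjacent guides obeys a pendulum equation, as it does for Josephson vortices [9]. The stability argument uses the graphical interpretation of the Krein signature [10].

Section II introduces the model. Section III states and proves the results, and Sec. IV summarizes them and their limits.

## II. THE MODEL

The normalized equations of Ref. [7] are

$$
i\partial_zU_n=-\tfrac12\partial_X^2U_n-\tfrac C2(U_{n+1}-2U_n+U_{n-1})-|U_n|^2U_n+|U_n|^4U_n,\qquad n\in\mathbb Z, \tag{1}
$$

with power $P=\sum_n\int|U_n|^2dX$. We set

$$
U_n=\tfrac{\sqrt3}{2}e^{i\beta z}u_n,\quad x=\sqrt{\tfrac38}\,X,\quad t=\tfrac{3}{16}z,\quad \epsilon=\tfrac83C=h^5,\quad \beta=\tfrac3{16}(1+\delta)-C,
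$$

which gives

$$
i\partial_tu_n=-u_n''+[\delta+g(|u_n|^2)]u_n-\epsilon(u_{n+1}+u_{n-1}),\qquad g(r)=(1-r)(1-3r). \tag{2}
$$

Write $u\cdot v=\mathrm{Re}(u\bar v)$ and regard $H^1(\mathbb R;\ell^2)$ as a real space. The right-hand side of Eq. (2) is the gradient of

$$
\mathcal E=\frac12\sum_n\int\left[|u_n'|^2+\delta|u_n|^2+|u_n|^2(1-|u_n|^2)^2-2\epsilon\,u_n\cdot u_{n+1}\right]dx .
$$

A soliton is a critical point of $\mathcal E$. As in Ref. [7], its charge is read from the phase pattern. We interpolate $u_n(x)$ linearly in $n$ and take the winding number along a rectangle through the excited parts of the array.

Small perturbations are governed by the Hessian and the symplectic form,

$$
Q(v,v)=\sum_n\int\left\{|v_n'|^2+[\delta+g(|u_n|^2)]|v_n|^2+2g'(|u_n|^2)(u_n\cdot v_n)^2-2\epsilon\,v_n\cdot v_{n+1}\right\}dx,
$$

$$
\sigma(v,\tilde v)=\sum_n\int iv_n\cdot\tilde v_n\,dx .
$$

After complexification, a mode $e^{\lambda t}v$ satisfies

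$$
Q(v,\cdot)=\lambda\,\sigma(v,\cdot). \tag{3}
$$

The terms containing $u$ are relatively compact, so any spectrum off the imaginary axis consists of eigenvalues. The soliton is *spectrally stable* if there are none. No symmetry is imposed on the perturbations.

Our building block is the kink $K(x)=(1+e^{2x})^{-1/2}$, which solves $K''=g(K^2)K$. The function

$$
m(d)=-\int_{\mathbb R}K'(x)K(x+d)\,dx
$$

decreases from $1$ to $0$, and $m(-d)=1-m(d)$. Define the constants $d_*$ and $\gamma$ by

$$
m(d_*)=\tfrac23,\qquad \gamma=-m'(d_*)=\int_{\mathbb R}K'(x)K'(x+d_*)\,dx>0 .
$$

## III. RESULTS

### A. Three-waveguide vortex solitons with topological charge $S\ge2$

**Theorem 1.** *Fix an integer $S\ge2$ and a number $\kappa>0$, and put*

$$
\delta=\kappa^2h^6,\qquad \mu=\tfrac{63}{64}\gamma\kappa^5 .
$$

*For all sufficiently small $C>0$, Eq. (2) has a soliton of charge $S$ with the following properties.*

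*(a) It satisfies $u_{-n}=\bar u_n$ and $u_n(-x)=(-1)^S\overline{u_n(x)}$. As $C\to0$, uniformly in $x\ge0$,*

$$
|u_{\pm1}|=K(x-s)+o(1),\qquad u_0=K(x-b)K(a-x)+o(1),\qquad \sum_{|n|\ge2}|u_n|^2=O(C^2),
$$

*and*

$$
a\sim\frac{\pi(S-1)}{2\kappa h^3},\qquad b-a\sim\frac{\kappa}{h^2},\qquad s-b\to d_*,\qquad P\sim\frac{\sqrt6\,\pi(S-1)}{\kappa h^3}.
$$

*(b) It is spectrally stable if $6\sqrt{15}-23<\mu<1$.*

*(c) It is unstable if $\mu<6\sqrt{15}-23$ or $\mu>1$. In these cases the polynomial*

$$
D(\Lambda)=\Lambda^4+(5+\mu)\Lambda^2+9(1-\mu) \tag{4}
$$

*has a root with $\mathrm{Re}\,\Lambda>0$, and Eq. (3) has an eigenvalue $\lambda=\frac43\epsilon[\Lambda+o(1)]$.*

Thus the guides $n=\pm1$ carry long bright stripes. The central guide is dark except for two segments $a<|x|<b$, through which power passes from one stripe to the other. The four links between guides contribute $2\pi$ to the phase circulation, and the stripes contribute $2\pi(S-1)$.

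The proof occupies Secs. III B–D. There, integrals are taken over $x>0$, and $\|\cdot\|$ is the $L^2$ norm. Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ do not depend on $h$. Terms exponentially small in $h^{-2}$ are omitted.

### B. Existence of the solitons

**The approximate solution.** Let $w=\hat wh^{-2}$ and $c=\hat ch$, with $(\hat w,\hat c,d)$ in a small fixed ball around $(\kappa,\frac34\kappa^2,d_*)$. Put

$$
b=a+w,\quad s=b+d,\quad R=K(x-s),\quad M=K(x-b)K(a-x),\quad I=[a-w,\infty).
$$

Then $M''/M=g(M^2)+O(e^{-2w})$. Define the phase $\Phi$ by

$$
\Phi(b)=\frac\pi2-c,\qquad R(x)^2\Phi'(x)=-\epsilon\int_x^\infty R(y)M(y)\sin\Phi(\min\{y,b\})\,dy. \tag{5}
$$

This is explicit for $x\ge b$ and is an initial-value problem for $x\le b$. It gives

$$
|\Phi'|\lesssim\epsilon\,[1+\min\{(b-x)_+,w\}]\lesssim h^3,\qquad|\Phi''|\lesssim\epsilon .
$$

Hence $|\cos\Phi|\lesssim h+\epsilon(x-b)_+$ on $I$. Substituting $\sin\Phi=1+O(h^2)$ on $[a-w,b]$ back into Eq. (5), we find

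$$
\cos\Phi=c-\tfrac12\epsilon(b-x)^2+O(h^3)\quad\text{on }[a,b]. \tag{6}
$$

To the left of $I$, $\Phi'=-k$ with a constant $k=\epsilon w+O(\epsilon)$. We fix $a$ by requiring $\Phi(0)=S\pi/2$. Since $S\ge2$,

$$
a=\frac{\pi(S-1)}{2k}+O(w)\asymp h^{-3}. \tag{7}
$$

With $\rho=1-(\delta+k^2)/4$, take

$$
u^0_{\pm1}=\rho Re^{\pm i\Phi},\qquad u^0_{\pm2}=\epsilon Re^{\pm i\Phi},\qquad u^0_0=M(x)+(-1)^SM(-x)+2\epsilon K(x-a)\cos\Phi,
$$

and $u_n^0=0$ otherwise. This field belongs to

$$
\mathcal X_{\rm sym}=\{v\in H^1(\mathbb R_+;\ell^2):\ v_{-n}=\bar v_n,\ v_n(0)\in i^S\mathbb R\}.
$$

Critical points of $\mathcal E$ in this space extend by reflection to solitons with the symmetries in (a). The factor $\rho$ is chosen so that

$$
E:=g(\rho^2R^2)-g(R^2)+\delta+\Phi'^2=\begin{cases}O(h^6)&\text{on }I,\\ O(h^{12})&\text{off }I.\end{cases} \tag{8}
$$

**A norm for the corrections.** For any $v\in H^1(\mathbb R_+;\ell^2)$, write $v_{\pm1}=e^{\pm i\Phi}(p_{\pm1}+iq_{\pm1})$ and $v_0=p_0+iq_0$. Let $x_c=(a+b)/2$, and let $Y$ be the subspace in which the edges and phases are pinned:

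$$
p_{\pm1}(s)=p_0(a)=p_0(b)=0,\qquad q_{\pm1}(0)=q_0(x_c)=0. \tag{9}
$$

With $A_{\pm1}=R$, $A_0=M$ and $f_n=A_n(q_n/A_n)'$, set

$$
\|v\|_*^2=\sum_{|n|\le1}\left(\|p_n\|_{H^1}^2+\|f_n\|^2\right)+\sum_{|n|\ge2}\|v_n\|_{H^1}^2 .
$$

Integrating $(q_n/A_n)'=f_n/A_n$ from the pinning point gives

$$
|q_n|\lesssim\sqrt{l_n}\,\|f_n\|A_n+e^{-|\cdot|}*|f_n|,\qquad l_{\pm1}=s,\quad l_0=w. \tag{10}
$$

The first term comes from the plateau of $A_n$ and the second from its tails. Let $F$ be the set of points at distance at least $w/5$ from both $a$ and $b$. For $v\in Y$ with $\|v\|_*\le1$, Eq. (10) and $q_n'=f_n+q_nA_n'/A_n$ imply

$$
\begin{gathered}
\|q_n\|_\infty+\|q_n'\|\lesssim h^{-3/2},\qquad \|q_{\pm1}\|\lesssim h^{-3},\qquad \|q_{\pm1}\|_{L^2(I)}\lesssim h^{-5/2},\\
\|q_0\|\lesssim h^{-2},\qquad \|q_0\|_{L^2(I^c)}\lesssim1,\qquad \|v'\|_{L^2(F)}\lesssim1 .
\end{gathered} \tag{11}
$$

**Lemma 1.** *Fix $B>0$ and let $h$ be sufficiently small. If $\tilde v\in Y$ and $\|\tilde v\|_*\le Bh^5$, the Hessian at $u^0+\tilde v$ satisfies $Q(v,v)\asymp\|v\|_*^2$ on $Y$, with constants independent of $B$.*

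*Proof.* Let $V(A)=g(A^2)+2A^2g'(A^2)$, and consider first

$$
Q_0=\sum_{|n|\le1}\int\left[p_n'^2+V(A_n)p_n^2+q_n'^2+g(A_n^2)q_n^2\right]dx+\sum_{|n|\ge2}\|v_n\|_{H^1}^2 .
$$

The operator $-\partial_x^2+V(K)$ has essential spectrum $[1,\infty)$ and the nowhere vanishing zero mode $K'$. It is therefore $H^1$-coercive on functions that vanish at the center of the kink. A partition of unity on the scale $w$, with error $O(w^{-2})$, gives coercivity in $p_n$.

For $q_n$ we use

$$
\int\left(q_n'^2+\frac{A_n''}{A_n}q_n^2\right)dx=\|f_n\|^2-\frac{A_n'(0)}{A_n(0)}q_n(0)^2 .
$$

The boundary term vanishes for $n=\pm1$. For $n=0$, we have $M'(0)/M(0)\le1$ and

$$
q_0(0)^2\le\|f_0\|^2\int_0^{x_c}\frac{M(0)^2}{M^2}\,dx=\left[\tfrac12+o(1)\right]\|f_0\|^2 .
$$

Thus $Q_0\asymp\|v\|_*^2$.

Now let $\|v\|_*=1$. By Eqs. (8) and (11), the terms of $Q-Q_0$ at $u^0$ are bounded as follows:

- $\int Eq_{\pm1}^2=O(h)$.
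- In the guides $\pm1$, $\int2\Phi'(pq'-qp')=\int(4\Phi'pq'+2\Phi''pq)=O(h^{3/2})$.
- $\epsilon\int|v_0||v_{\pm1}|\lesssim h^5(h^{-2}h^{-5/2}+h^{-3})=O(h^{1/2})$.
- The rest is at most a constant times $\epsilon(1+\|q_0\|^2+\|q_1\|+\|q_{-1}\|)=O(h)$.

Finally, in the guides $|n|\le1$ the onsite energy is a polynomial in $p$ and $q^2$. Adding $\tilde v$ changes the diagonal entries of its Hessian by $O(|\tilde p|+\tilde q^2)$ and the mixed entry by $O(|\tilde q|)$. Since $\|q^2\|\lesssim h^{-9/2}$, the form changes by $O(Bh^{1/2}+B^2h)$. The other guides contribute less. ∎

**The residual.** Substitute $u^0$ in the right-hand side of Eq. (2).

In guide $1$, after removing the factor $e^{i\Phi}$, the real part is $\rho RE-\epsilon u_0^0\cos\Phi-\epsilon^2R$, with $L^2$ norm $O(h^5)$. By Eq. (5), the imaginary part is

$$
O\big(h^{11}M+\epsilon^2K(x-a)+\epsilon^2(x-b)_+M\big),
$$

with $L^1$ norm $O(h^7)$.

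In guide $0$ the residual is real and equals

$$
O\big(h^6M+\epsilon M|\cos\Phi|+\epsilon e^{-|x-a|}+\epsilon^2R\big).
$$

In guides $2$ and $3$ it is $O(\epsilon e^{-|x-s|}+\epsilon^2R)$, and beyond them it vanishes. These terms have $L^2$ norm $O(h^5)$. Boundary terms at $x=0$ are exponentially small in $\mathcal X_{\rm sym}$. Hence

$$
|\mathcal E'(u^0)v|\lesssim h^5\|v\|_*\qquad\text{for }v\in Y\cap\mathcal X_{\rm sym}.
$$

By Lemma 1, for a large fixed $B$ the functional $\mathcal E(u^0+v)$ has a unique minimizer in the ball $\|v\|_*\le Bh^5$ of $Y\cap\mathcal X_{\rm sym}$, and this minimizer is interior. By the implicit function theorem it depends continuously on $(\hat w,\hat c,d)$.

For $u=u^0+v$, Eqs. (10) and (11) give

$$
\begin{gathered}
u_0=M+O(h^5),\qquad u_1=Re^{i\Phi}+O(h^{7/2}R+h^5),\qquad |u_1|^2=R^2+O(h^5),\\
\sum_{|n|\ge2}|u_n|^2\lesssim h^{10},\qquad \|u_1-Re^{i\Phi}\|\lesssim h^2,\qquad \|u_0-M\|^2+\sum_{|n|\ge2}\|u_n\|^2\lesssim h^7 .
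\end{gathered} \tag{12}
$$

**The balance of forces.** Let $\psi_a$ be a cutoff equal to $1$ for $|x-a|\le w/4$ and to $0$ for $|x-a|\ge w/3$, with $\psi_a'=O(1/w)$. Define $\psi_b$ likewise around $b$. A complement of $Y\cap\mathcal X_{\rm sym}$ in $\mathcal X_{\rm sym}$ is spanned by three vectors: $\psi_bK'(x-s)e^{\pm i\Phi}$ in the guides $\pm1$, and $\psi_bK'(x-b)$ and $\psi_aK'(a-x)$ in guide $0$.

Test $\mathcal E'(u)$ on them. The leading term linear in the amplitude correction drops out, because $[-\partial_x^2+V(K)]K'=0$. All terms other than the detuning $\delta$ and the leading coupling to the neighbor are $O(h^7)$, the largest being $q_1^2$. By Eq. (6), the three conditions are

$$
\delta=2\epsilon c\,m(d)+o(h^6),\quad \delta=4\epsilon c\,[1-m(d)]+o(h^6),\quad \delta=4\epsilon\left(c-\tfrac12\epsilon w^2\right)+o(h^6).
$$

After division by $h^6$, they converge uniformly to a system with the nondegenerate root

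$$
d=d_*,\qquad\hat c=\tfrac34\kappa^2,\qquad\hat w=\kappa .
$$

The Brouwer degree gives exact roots converging to it. For these parameters $u$ is a soliton.

Follow the rectangle with sides $x=\pm x_c$ and $n=\pm1$ counterclockwise from $(x_c,0)$. By Eq. (12), the interpolated field has modulus at least $2^{-1/2}-o(1)$ on it. Along the upper half, the phase gains $\pi/2$, then $(S-1)\pi$, then $\pi/2$, up to $o(1)$. The lower half gives the same, so the charge is $S$. Also $P\sim\sqrt{3/2}\cdot4a$. This proves part (a).

We will also need derivatives. Inserting Eq. (12) in the stationary equation and interpolating gives

$$
\begin{gathered}
u_0'=M'+O(h^5),\qquad u_1'=(Re^{i\Phi})'+O(h^{7/2}),\qquad \sum_{|n|\ge2}|u_n'|^2\lesssim h^{10},\\
|u'|_{\ell^2}\lesssim h^3\quad\text{and}\quad|u''|_{\ell^2}\lesssim h^5\quad\text{on }F .
\end{gathered} \tag{13}
$$

The last bound holds because, on $F$, each guide has either $|u_n|^2=1+O(h^5)$ or $u_n=O(h^5)$.

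### C. Slow motion of the edges and phases

The half-turn $v_n(x)\mapsto(-1)^Sv_{-n}(-x)$ preserves $u$, $Q$ and $\sigma$. Equation (3) therefore splits into an even sector $\mathcal X^+$, which contains the zero mode $iu$, and an odd sector $\mathcal X^-$, which contains the zero mode $u'$. In each sector we may again integrate over $x>0$ only.

Define *slow vectors* by $y_n=-\zeta_nu_n'+i\vartheta_nu_n$, where

$$
\begin{aligned}
&\zeta_n=s_\pm\psi_b, &&\vartheta_n=\theta_\pm &&\text{for }\pm n\ge1,\\
&\zeta_0=b_0\psi_b+a_0\psi_a, &&\vartheta_0=\theta_0\psi_0 .
\end{aligned}
$$

Here $\psi_0$ vanishes for $x\le a-w$, equals $1$ for $x\ge a-w/2$, and is linear in between. The constants $s_\pm,b_0,a_0$ shift the edges, and $\theta_\pm,\theta_0$ shift the phases. We use the scaled coordinates

$$
\begin{gathered}
s_\pm=h^{-3}(\tau\pm\xi),\qquad b_0=h^{-3}(\tau-\eta),\qquad b_0-a_0=h^{-3}W,\\
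\theta_\pm=h^{-2}(\theta\pm\chi),\qquad \theta_0=h^{-2}(\theta-\varphi).
\end{gathered}
$$

The even sector has $\chi=0$, and the odd sector has $\theta=0$.

By Eqs. (12) and (13), the functionals in Eq. (9) act on the unscaled constants by a matrix that tends to an invertible diagonal one. So $\mathcal X^\pm$ is the direct sum of a six-dimensional slow space and $Y^\pm=Y\cap\mathcal X^\pm$.

**Lemma 2.** *Let $y,\tilde y$ be slow vectors with bounded scaled coordinates, and let $v,\tilde v\in Y^\pm$, all in one sector. Then*

$$
|Q(y,v)|+\epsilon|\sigma(y,v)|\lesssim h^{1/2}\|v\|_*,\qquad \epsilon|\sigma(v,\tilde v)|\lesssim h^2\|v\|_*\|\tilde v\|_* . \tag{14}
$$

*Moreover, $Q(y,y)=2\mathsf Q+o(1)$ and $\frac43\epsilon\sigma(y,\tilde y)=2\mathsf J+o(1)$, where*

$$
\begin{aligned}
\mathsf Q&=\alpha_1(\eta^2+\xi^2)+\alpha_2(\chi^2+\varphi^2)+\tfrac43(\eta\chi+\xi\varphi)+2W\chi,\\
\mathsf J&=\tfrac13\left[(2\tau+W)\wedge\theta+2\xi\wedge\chi-W\wedge\varphi\right].
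\end{aligned} \tag{15}
$$

*Here $\xi\wedge\chi=\xi\tilde\chi-\chi\tilde\xi$, $\alpha_1=\frac34\gamma\kappa^2$ and $\alpha_2=\frac7{12}\kappa^3$, so that $\alpha_1\alpha_2=\frac49\mu$.*

*Proof.* Let $Z$ be $u'$ or $iu$, and let $\nu_n(x)$ be real Lipschitz multipliers with $\nu Z$ in the given sector. Subtracting $Q(Z,\nu v)=0$ gives the exact identity

$$
Q(\nu Z,v)=\sum_n\int\left[\nu_n'(Z_n\cdot v_n'-Z_n'\cdot v_n)+\epsilon(\nu_n-\nu_{n+1})(Z_{n+1}\cdot v_n-Z_n\cdot v_{n+1})\right]dx. \tag{16}
$$

For slow vectors, only the bonds between guide $0$ and guides $\pm1$ enter the second term. Let $\|v\|_*\le1$.

For a unit edge shift, $\zeta'=O(h^2)$ is supported on a part of $F$ of length $O(w)$. By Eqs. (11) and (13), the first term of Eq. (16) is at most a constant times

$$
h^2\left(h^3\sqrt w+h^5wh^{-3/2}\right)=O(h^{7/2}).
$$

On the support of $\zeta$, the $L^1$ norm of $|u'|_{\ell^2}$ is $O(1)$. So the second term and $\epsilon\sigma(\zeta u',v)$ are also $O(h^{7/2})$.

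For a unit phase shift, the first term is supported where $u_0,u_0'=O(h^5)$, and is $O(h^6)$. The second is at most a constant times

$$
\epsilon\sum_\pm\int\left(|u_1||p_0|+|\mathrm{Re}\,u_1||q_0|+|u_0||p_{\pm1}|+|u_0\cos\Phi||q_{\pm1}|\right)dx\lesssim h^{5/2}.
$$

Here we used Eqs. (11) and (12), and the fact that $\mathrm{Re}\,u_1$ and $u_0\cos\Phi$ are $O(1)$ in $L^2(I)$. Similarly, $\epsilon\sigma(i\vartheta u,v)=O(h^{7/2})$.

Multiplying by the scales $h^{-3}$ and $h^{-2}$ proves the first bound in Eq. (14). The second follows from Eq. (11), since $\sigma$ pairs $p$ with $q$.

On slow vectors, Eq. (16) becomes

$$
\begin{aligned}
Q(\zeta u',\zeta u')&=\sum_n\int\zeta_n'^2|u_n'|^2+\epsilon\sum_\pm\int(\zeta_{\pm1}-\zeta_0)^2u_0'\,\mathrm{Re}\,u_1',\\
Q(i\vartheta u,i\vartheta u)&=\sum_n\int\vartheta_n'^2|u_n|^2+\epsilon\sum_\pm\int(\vartheta_{\pm1}-\vartheta_0)^2u_0\,\mathrm{Re}\,u_1,\\
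Q(i\vartheta u,-\zeta u')&=-\epsilon\sum_\pm\pm(\theta_\pm-\theta_0)\int\left(\zeta_0u_0'\,\mathrm{Im}\,u_1+\zeta_{\pm1}u_0\,\mathrm{Im}\,u_1'\right).
\end{aligned} \tag{17}
$$

For unit shifts, the terms containing $\zeta'^2$ and $\vartheta'^2$ are $O(h^8)$. By Eqs. (6), (12) and (13), the three coupling integrals are, respectively,

$$
c\gamma(s_\pm-b_0)^2+o(h),\qquad \left(cw-\tfrac16\epsilon w^3\right)(\theta_\pm-\theta_0)^2+O(1),\qquad a_0-\tfrac13b_0-\tfrac23s_\pm+o(1).
$$

Since $c\gamma\sim\alpha_1h$ and $cw-\frac16\epsilon w^3\sim\alpha_2/h$, we obtain $\mathsf Q$. Finally, for unit shifts,

$$
\sigma(y,\tilde y)=-\sum_n\int(\zeta_n\wedge\vartheta_n)\,u_n\cdot u_n'=\frac12\Big[\sum_\pm s_\pm\wedge\theta_\pm+(b_0-a_0)\wedge\theta_0\Big]+o(1),
$$

which gives $\mathsf J$. ∎

### D. The stability window

Purely imaginary eigenvalues of the limiting forms would not by themselves exclude a weak instability. We therefore use an exact criterion, a variant of the counting method of Ref. [10].

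Denote the imaginary unit of the complexification by $\mathrm j$, and its conjugation by an asterisk. Let $\mathcal L$ and $\Gamma$ be the self-adjoint operators of the Hermitian forms $Q(v,v^*)$ and $\mathrm j\sigma(v,v^*)$. With $\lambda=\mathrm j\omega$, Eq. (3) reads $H_\omega v=0$, where $H_\omega=\mathcal L-\omega\Gamma$. For $0\le\omega\le\frac12$, the essential spectrum of $H_\omega$ is strictly positive.

**Lemma 3.** *Consider one sector, with real zero mode $Z$. Suppose that*

*(i) $Q$ is negative definite on a two-dimensional space $\mathcal N$ with $\sigma(\mathcal N,Z)=0$;*

*(ii) for some $\omega_0\in(0,\frac12)$, $H_{\omega_0}$ is positive definite on a subspace of codimension two.*

*Then this sector has no eigenvalue with $\mathrm{Re}\,\lambda\ne0$.*

*Proof.* Let $e(\omega)$ be the third min-max value of $H_\omega$. By (ii), $e(\omega_0)>0$.

For small $\omega_1>0$, the form $H_{\omega_1}$ is negative on $\mathcal N$. The vector $Z$ is null for this form and orthogonal to $\mathcal N$. On $Z+r\Gamma Z$ the form equals $-2r\omega_1\|Z\|^2+O(r^2)$, and the cross terms with $\mathcal N$ are $O(r)$. Taking small $r>0$ shows that $e(\omega_1)<0$.

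Let $\omega_*$ be the first zero of $e$ in $(\omega_1,\omega_0)$. If $\Gamma$ were positive definite on $\ker H_{\omega_*}$, all zero eigenvalues would become positive as $\omega$ decreases from $\omega_*$. This would contradict $e<0$ there. So the kernel contains $y\ne0$ with $\langle\Gamma y,y\rangle\le0$. Its conjugate satisfies $H_{-\omega_*}y^*=0$ and $\langle\Gamma y^*,y^*\rangle\ge0$.

Suppose that $H_\omega v=0$ with $v\neq0$ and nonreal $\omega$. Then $\langle\Gamma v,v\rangle=0$. The eigenvectors $Z,y^*,v$ are independent and mutually $\Gamma$-orthogonal. On their span $H_{\omega_0}$ is diagonal, with entries

$$
0,\qquad-(\omega_0+\omega_*)\langle\Gamma y^*,y^*\rangle\le0,\qquad0 .
$$

A three-dimensional nonpositive subspace contradicts (ii). ∎

To prove part (b), assume $6\sqrt{15}-23<\mu<1$. We verify both conditions in both sectors.

**Condition (ii).** For $\omega=\frac43\epsilon\Omega$, the form $\frac12H_\omega$ on slow vectors tends to

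$$
\begin{aligned}
\mathsf H={}&\alpha_1(|\eta|^2+|\xi|^2)+\alpha_2(|\chi|^2+|\varphi|^2)+\tfrac43\mathrm{Re}(\eta\chi^*+\xi\varphi^*)+\tfrac43\Omega\,\mathrm{Im}(\xi\chi^*)\\
&+2\,\mathrm{Re}(W\Delta^*)+\tfrac23\Omega\,\mathrm{Im}[(2\tau+W)\theta^*],\qquad\quad \Delta=\chi-\tfrac13\mathrm j\Omega\varphi .
\end{aligned}
$$

In the even sector, take $2\tau+W=\mathrm j\theta$ and $W=T\Delta$ with a large constant $T$. For any $\Omega>0$, $\mathsf H$ is positive definite on this four-dimensional space.

In the odd sector, first restrict to $\Delta=0$. Completing squares gives

$$
\mathsf H=\alpha_1\left|\eta+\frac{2\chi}{3\alpha_1}\right|^2+\alpha_1\left|\xi+\frac{2(3-\Omega^2)\varphi}{9\alpha_1}\right|^2-\frac{4D(\mathrm j\Omega)}{81\alpha_1}|\varphi|^2 . \tag{18}
$$

Choose $\Omega^2=(5+\mu)/2$. Then $-4D(\mathrm j\Omega)=\mu^2+46\mu-11$, which is positive because $\mu>6\sqrt{15}-23$. Hence $\mathsf H$ is positive definite on the four-dimensional space $\tau=0$, $W=T\Delta$, for large $T$.

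By Lemmas 1 and 2, $H_\omega$ is positive definite on the sum of each of these spaces with the corresponding $Y^\pm$. The sum has codimension two, as required.

**Condition (i) in the odd sector.** Here $\theta_++\theta_-=0$, so a slow vector with bounded scaled coordinates has

$$
\sigma(y,u')=\tfrac12\theta_0\int\psi_0'u_0^2\,dx=O(h^8).
$$

Let $v^\sharp\in Y^-$ have $q_{\pm1}=\psi_bK'(x-s)$ and all other components zero. Then $\|v^\sharp\|_*\lesssim1$ and $\sigma(v^\sharp,u')\to-2\int_{\mathbb R}K'^2\ne0$. Adding $O(h^8)v^\sharp$ to each slow vector makes it $\sigma$-orthogonal to $u'$ and leaves Lemma 2 valid.

The form $\mathsf Q$ has a negative direction in the $(W,\chi)$ plane. It has another in the $(\xi,\varphi)$ plane, because $\mu<1$ means $\alpha_1\alpha_2<\frac49$. These planes are $\mathsf Q$-orthogonal, so (i) holds.

**Condition (i) in the even sector.** We need two negative vectors that are $L^2$-orthogonal to $u$. The involution $(\mathcal Tv)_n=\bar v_{-n}$ fixes $u$ and preserves $Q$. The negative vector in the $(\xi,\varphi)$ plane is $\mathcal T$-odd, and hence orthogonal to $u$.

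The second negative direction is too weak to appear in $\mathsf Q$, so we construct it directly. Take $y=-\zeta u'+i\vartheta u$ with the unscaled values

$$
s_\pm=b_0=1,\qquad\vartheta_n(x)=\epsilon\,\mathrm{sgn}(n)\min\{x,a-w\}.
$$

This vector lies in $\mathcal X^+$ and is $\mathcal T$-even. Its scalar product with $u$ is affine in $a_0$ and equals $\frac12(3-a_0)+o(1)$. It therefore vanishes for some $a_0=3+o(1)$.

The supports of $\vartheta'$ and $\zeta$ are disjoint. So Eq. (17) applies with $\theta_\pm=\pm\epsilon(a-w)$ and $\theta_0=0$. The difference $\zeta_{\pm1}-\zeta_0$ is supported near $a$, where $u_1'=O(h^3)$. The three lines of Eq. (17) are then

$$
O(h^8),\qquad[2+o(1)]\epsilon^2a+O(h^8),\qquad-[4+o(1)]\epsilon^2a .
$$

By Eq. (7), $\epsilon^2a\asymp h^7$. Therefore

$$
Q(y,y)=-[6+o(1)]\epsilon^2a<0 .
$$

The two negative vectors have opposite $\mathcal T$-parity, so they are $Q$-orthogonal. This proves (i), and Lemma 3 gives part (b).

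**Instability outside the window.** Let $\mu>0$ be arbitrary, and put

$$
\mathcal X_0=\{v\in\mathcal X^-:\sigma(v,u')=0\},\qquad Y_0=Y^-\cap\mathcal X_0 .
$$

Let $\mathcal M$ be the five-dimensional space of odd slow vectors with $\tau=0$, corrected by $v^\sharp$ as above. The slow part of $u'$ has $s_\pm=-1+o(1)$, so $\tau\ne0$ for it. Hence $\mathcal X_0=\mathrm{span}(u')\oplus\mathcal M\oplus Y_0$.

Put $\lambda=\frac43\epsilon\Lambda$ with $\Lambda$ in a bounded complex domain. By Lemmas 1 and 2, $Q-\lambda\sigma$ is uniformly invertible on $Y_0$. Its Schur complement on $\mathcal M$ is analytic in $\Lambda$ and converges uniformly to $2(\mathsf Q-\Lambda\mathsf J)$. Equation (18) and the term $2\,\mathrm{Re}(W\Delta^*)$ give

$$
\det(\mathsf Q-\Lambda\mathsf J)=\tfrac4{81}\alpha_1D(\Lambda)
$$

on the imaginary axis, and thus for all $\Lambda$.

By Hurwitz's theorem, near each nonzero root of $D$ there are $\Lambda$ and $0\ne v\in\mathcal M\oplus Y_0$ such that $(Q-\lambda\sigma)(v,\cdot)$ vanishes on $\mathcal M\oplus Y_0$. This functional also vanishes on $u'$, so it equals $r\sigma(u',\cdot)$ for some number $r$. Then $v+ru'/\lambda$ is a nonzero solution of Eq. (3).

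For $\mu>1$, $D$ has a positive root. For $\mu<6\sqrt{15}-23$, its roots form a quartet off both axes. This proves part (c) and completes the proof of Theorem 1. ∎

### E. Vortex solitons without the quintic term

Spatiotemporal vortices are known numerically in two-dimensional bundles of Kerr fibers [11]. A one-dimensional Kerr array supports vortex solitons too, contrary to the conclusion drawn in Ref. [7].

**Theorem 2.** *Remove the quintic term from Eq. (1) and fix $\beta>0$. For all sufficiently small $C>0$ there is an intersite-centered soliton of charge $1$.*

*Proof.* After rescaling, the stationary equation is

$$
-u_n''+u_n-2|u_n|^2u_n=\epsilon(u_{n+1}+u_{n-1}),\qquad\epsilon=\frac{C}{2(\beta+C)} .
$$

Impose $u_{1-n}=\bar u_n$ and $u_n(-x)=-\overline{u_n(x)}$. Start from $u_n=0$ for $n\ge2$ and

$$
u_1=e^{i\theta}\,\mathrm{sech}(x-a)-e^{-i\theta}\,\mathrm{sech}(x+a),\qquad e^{-2a}=\epsilon r,
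$$

with $(r,\theta)$ near $(\frac14,\frac\pi4)$. The residual is $O(\epsilon)$ in $L^2$.

For a single pulse, zero is an isolated eigenvalue of the Hessian, and the kernel is spanned by translation and phase rotation [12]. By localization, the full Hessian is uniformly invertible in the symmetry class, modulo the two corresponding modes. The contraction principle gives a correction of size $O(\epsilon)$ in $H^2$, continuous in $(r,\theta)$, which solves the equation modulo these modes.

Near $x=a$, put $y=x-a$. The leading residual in guide $1$, divided by $\epsilon e^{i\theta}$, is

$$
4re^{-y}\,\mathrm{sech}^2y\,(3\cos2\theta-i\sin2\theta)-e^{-2i\theta}\,\mathrm{sech}\,y .
$$

Project it on $(\mathrm{sech}\,y)'$ and $i\,\mathrm{sech}\,y$, using $\int_{\mathbb R}e^{-y}\mathrm{sech}^3y\,dy=2$. The correction contributes $o(1)$, because these are approximate zero modes. The two remaining equations are

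$$
8r\cos2\theta=o(1),\qquad2(1-4r)\sin2\theta=o(1).
$$

The limiting root $(\frac14,\frac\pi4)$ is nondegenerate, so the Brouwer degree gives an exact solution.

On $|x|\le a$ we have $\mathrm{Im}\,u_1=-\mathrm{Im}\,u_0\gtrsim\sqrt\epsilon$. The real parts of $u_0$ and $u_1$ are positive at $x=a$ and negative at $x=-a$. The rectangle through the four pulses therefore has winding number $1$. ∎

## IV. CONCLUSION

We have proved that the CQ waveguide array supports spectrally stable vortex solitons of every charge $S\ge2$, concentrated in three waveguides. Complex conjugation gives the charges $S\le-2$. Three is the smallest number of guides that can enclose a dark core. At weak coupling, the stability window $6\sqrt{15}-23<\mu<1$ is the same for all these charges, and Eq. (4) gives the growth rates on either side of it. We have also shown that the quintic term is not needed for the existence of semidiscrete vortices.

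The results have three limits. The required smallness of $C$ depends on $S$ and $\kappa$, and we have not estimated it. The stability proved is spectral; nonlinear stability and the two endpoints of the window are not decided. Finally, Theorem 1 does not cover $S=1$, where the long core of Eq. (7) is absent, and no stability is claimed for the Kerr solitons of Theorem 2.

## References

[1] M. Quiroga-Teixeiro and H. Michinel, J. Opt. Soc. Am. B **14**, 2004 (1997).

[2] R. L. Pego and H. A. Warchall, J. Nonlinear Sci. **12**, 347 (2002); arXiv:nlin/0108009.

[3] B. A. Malomed and P. G. Kevrekidis, Phys. Rev. E **64**, 026601 (2001).

[4] D. E. Pelinovsky, P. G. Kevrekidis, and D. J. Frantzeskakis, Physica D **212**, 20 (2005); arXiv:nlin/0411016.

[5] B. A. Malomed, *Discrete and semi-discrete multidimensional solitons and vortices: Established results and novel findings*, arXiv:2401.16550.

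[6] X. Zhang, X. Xu, Y. Zheng, Z. Chen, B. Liu, C. Huang, B. A. Malomed, and Y. Li, Phys. Rev. Lett. **123**, 133901 (2019); arXiv:1906.09547.

[7] X. Xu, G. Ou, Z. Chen, B. Liu, W. Chen, B. A. Malomed, and Y. Li, *Semidiscrete vortex solitons*, Adv. Photonics Res. **2**, 2000082 (2021); arXiv:2010.14130.

[8] X. Xu *et al.*, *Semidiscrete optical vortex droplets in quasi-phase-matched photonic crystals*, arXiv:2308.16503.

[9] V. M. Kaurov and A. B. Kuklov, Phys. Rev. A **71**, 011601(R) (2005); arXiv:cond-mat/0312084.

[10] R. Kollár and P. D. Miller, SIAM Rev. **56**, 73 (2014); arXiv:1209.3185.

[11] H. Leblond, B. A. Malomed, and D. Mihalache, Phys. Rev. A **77**, 063804 (2008).

[12] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985).
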